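\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\px}{\langle x\rangle}
\newcommand{\pxi}{\langle \xi\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Holomorphic extension to sectors]{A short proof of the holomorphic extension to sectors for semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cappiello and Nicola: sufficiently regular solutions of semilinear $G$-elliptic pseudodifferential equations in $\rd$ extend holomorphically to a sector of $\C^d$, where they decay exponentially. Both properties follow from one application of the contraction principle to the affine images and modulations of the solution. No estimate of its higher derivatives is needed. The argument also removes the a priori weighted decay assumption and allows slightly more general nonlinearities.
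\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the analyticity and the decay at infinity of the solutions of semilinear equations
\begin{equation}\label{eq}
Pu=F[u]
\end{equation}
in $\rd$, where $P$ is a globally elliptic differential or pseudodifferential operator and $F[u]$ is a polynomial in $u$ and its derivatives. Such equations describe the profiles of solitary and standing waves. After the work of Kato and Masuda \cite{KM} on analyticity for evolution equations, Bona and Li \cite{BL1,BL2} showed that, for many one-dimensional models, these profiles decay exponentially and extend holomorphically to a strip. General classes of equations in any dimension were then treated by Biagioni and Gramchev \cite{BG} and by Cappiello, Gramchev and Rodino \cite{CGR}. Finally, Cappiello and Nicola \cite{CN1} replaced the strip by a sector
\begin{equation}\label{sector}
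\mathcal{C}_\eps=\{z=x+iy\in\C^d:\ |y|\leq\eps(1+|x|)\},
\end{equation}
and showed that this shape is optimal. Our aim is to give a simpler proof of their result.

Let us describe the equations. We take $P=p(x,D)$, where, for some $m>0$, $n\geq0$ and $C>0$,
\begin{equation}\label{an}
|\partial_\xi^\alpha\partial_x^\beta p(x,\xi)|\leq C^{|\alpha|+|\beta|+1}\alpha!\,\beta!\,\pxi^{m-|\alpha|}\px^{n-|\beta|}
\end{equation}
for all $x,\xi\in\rd$ and $\alpha,\beta\in\N^d$. Here $\px=(1+|x|^2)^{1/2}$. We suppose that $p$ is \emph{$G$-elliptic}, which means that for some $c,C>0$
\begin{equation}\label{ell}
|p(x,\xi)|\geq c\,\pxi^m\px^n\qquad\text{if } |x|+|\xi|\geq C.
\end{equation}
The nonlinearity $F[u]$ is a finite linear combination, with complex coefficients, of monomials
\begin{equation}\label{nonlin}
x^h\prod_{k=1}^l\partial^{\rho_k}u,\qquad l\geq2,\quad |h|\leq n,\quad |\rho_k|<m,
\end{equation}
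in which any factor may be replaced by its complex conjugate. We denote by $M$ the largest of the orders $|\rho_k|$ occurring in $F$, with $M=0$ if $F=0$. Thus $M<m$. The basic example is $-\Delta u+u=|u|^{l-1}u$, with $l\geq 3$ odd.

\begin{theorem}\label{main}
Let $p$ satisfy \eqref{an} and \eqref{ell}, with $m>0$, $n\geq0$, and let $F$ be as above. Let $u\in H^s(\rd)$, $s>d/2+M$, be a solution of \eqref{eq}. Then there are $\eps,c,C>0$ such that $u$ extends holomorphically to a neighbourhood of $\mathcal{C}_\eps$ and
\begin{equation}\label{decay}
|u(x+iy)|\leq Ce^{-c|x|},\qquad x+iy\in\mathcal{C}_\eps.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{CN1}. There it is assumed that $|h|\leq\max\{n-1,0\}$ and $|\rho_k|\leq\max\{m-1,0\}$, and also, when $n=0$, that $\px^{\eps_0}u\in L^2(\rd)$ for some $\eps_0>0$.

The proof in \cite{CN1} first shows, by a bootstrap, that $u$ is a Schwartz function. It then bounds a weighted sum of all the norms $\|x^\beta\partial^\alpha u\|_{H^s}$. This calls for an iterated expansion of the commutators $[P,x^\beta\partial^\alpha]$ and for combinatorial estimates of the nonlinear terms, which differ according to the sizes of $m$ and $n$. The same scheme is used in \cite{CN2} for nonlinear harmonic oscillators, and we know of no other proof in the literature.

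We avoid all these steps by considering the functions
\[
U_\theta u(x)=e^{ia\cdot x}u(x+Ax+b),\qquad \theta=(A,b,a),
\]
where $A$ is a small matrix and $a,b$ are small vectors. It is enough to show that $\theta\mapsto U_\theta u\in H^s(\rd)$ is analytic at $\theta=0$. Indeed, imaginary values of $A$ and $b$ move the point $x$ through a sector, while imaginary values of $a$ produce exponential weights. Now, these functions satisfy a fixed point equation which is analytic in $\theta$ and has a compact linearization. Hence they are determined, through the contraction principle, by finitely many of their components. We can choose these components to be integrals against Gaussians, and such integrals are analytic in $\theta$ for every $u\in L^2(\rd)$.

The ideas combined here are classical. Proving analyticity by inserting parameters in the equation and using the implicit function theorem goes back to Masuda \cite{Ma} and Angenent \cite{An}; see also Escher, Pr\"uss and Simonett \cite{EPS}. Complex dilations and modulations were applied to eigenfunctions of Schr\"odinger operators by Balslev and Combes \cite{BC} and by Combes and Thomas \cite{CT}. The reduction to finitely many components is of Lyapunov--Schmidt type. It is close to the Galerkin method for regularity of Hale and Raugel \cite{HR}, and to Dancer's theorem \cite{Da} on the differentiability of group orbits of solutions of equivariant Fredholm equations (see \cite[Theorem 4.1]{KR}). What we add is the observation that, with the family $U_\theta$ and Gaussian components, these ideas give the whole of Theorem \ref{main} at once. As in \cite{CN1}, we use the Sobolev continuity and the parametrix of the standard smooth calculus, but no result of that paper is needed.

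The paper has the following structure. Section \ref{prelim} states the standard facts which we use. In Section \ref{vectors} we study the operators $U_\theta$ and their analytic vectors. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{remarks} treats equations with a source term and the linear case.

\section{Notation and preliminary results}\label{prelim}

\subsection{Holomorphic maps}
A map from an open subset of a complex Banach space to another complex Banach space is holomorphic if it is continuously Fr\'echet differentiable over $\C$. Holomorphy is preserved by compositions, by continuous multilinear operations and by uniform limits. A Banach space valued map defined near $0\in\R^\nu$ is \emph{analytic at $0$} if it agrees, near $0$, with the restriction of a map holomorphic near $0\in\C^\nu$. We use the same symbol for the extension. We also recall the identity principle: a holomorphic function on a connected open subset of $\C^\nu$ is zero if it vanishes on a non-empty open subset of $\R^\nu$. For complex vectors we write $x\cdot y=\sum_jx_jy_j$.

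\subsection{Sobolev spaces}
We write $H^\sigma=H^\sigma(\rd)$ and $H^{\sigma,t}=\px^{-t}H^\sigma$, for $\sigma,t\in\R$. If $\sigma>d/2$, then $H^\sigma$ embeds in the space of bounded continuous functions, and the product is continuous $H^\sigma\times H^\sigma\to H^\sigma$. By Rellich's theorem, the inclusion $H^{\sigma,1}\subset H^\tau$ is compact for $\tau<\sigma$. As a consequence,
\begin{equation}\label{compact}
v\mapsto\varphi v\ \text{ is compact }H^\sigma\to H^\tau\quad\text{if }\ \varphi\in H^\sigma,\ \ \sigma>d/2,\ \ \tau<\sigma.
\end{equation}
In fact, for $\varphi\in C_0^\infty(\rd)$ this operator is bounded $H^\sigma\to H^{\sigma,1}$. The general case follows by density and the continuity of the product.

\subsection{$G$-pseudodifferential operators}
For $m,n\in\R$, the class $G^{m,n}$ consists of the functions $q\in C^\infty(\R^{2d})$ for which all the norms
\[
\|q\|^{m,n}_N=\max_{|\alpha|+|\beta|\leq N}\ \sup_{x,\xi}\ \pxi^{|\alpha|-m}\px^{|\beta|-n}|\partial_\xi^\alpha\partial_x^\beta q(x,\xi)|,\qquad N\in\N,
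\]
are finite. By Leibniz' formula,
\begin{equation}\label{leibniz}
\|q_1q_2\|_N^{m_1+m_2,\,n_1+n_2}\leq2^N\|q_1\|_N^{m_1,n_1}\|q_2\|_N^{m_2,n_2}.
\end{equation}
With $\widehat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$, the operator
\[
q(x,D)v(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}q(x,\xi)\widehat v(\xi)\,d\xi
\]
acts continuously on $\cS(\rd)$ and extends continuously to $\cS'(\rd)$. We need two textbook facts; see \cite{Pa,Co} or \cite[Chapters 1 and 3]{NR}. Neither involves analyticity.

\smallskip
\noindent(G1) \emph{Given $m,n,\sigma,t\in\R$, there are $N$ and $C$ such that, for every $q\in G^{m,n}$, the operator $q(x,D)$ is bounded $H^{\sigma,t}\to H^{\sigma-m,t-n}$, with norm at most $C\|q\|_N^{m,n}$.}

\smallskip
\noindent(G2) \emph{If $p\in G^{m,n}$ satisfies \eqref{ell}, there is an operator $E$ with symbol in $G^{-m,-n}$ such that $R=E\,p(x,D)-I$ is continuous $\cS'(\rd)\to\cS(\rd)$.}

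\smallskip
\noindent By Rellich's theorem, $R$ is compact on every $H^\sigma$.

\section{A space of analytic vectors}\label{vectors}

Let $\theta=(A,b,a)\in\R^{d\times d}\times\rd\times\rd=\R^\nu$, and let $|\theta|$ be its Euclidean norm. We always suppose $|\theta|<1/2$, so that $L=I+A$ is invertible, with positive determinant. We set
\[
U_\theta v(x)=e^{ia\cdot x}v(Lx+b).
\]
This is an automorphism of $\cS(\rd)$ and of $\cS'(\rd)$, and
\begin{equation}\label{fourier}
\widehat{U_\theta v}(\xi)=(\det L)^{-1}e^{ib\cdot\xi'}\,\widehat v(\xi'),\qquad \xi'=(L^T)^{-1}(\xi-a).
\end{equation}
Since $\langle\xi'\rangle$ and $\pxi$ are comparable, the operators $U_\theta$ are uniformly bounded on each $H^s$. The following terminology is that of Nelson \cite{Ne}.

\begin{definition}
A function $v\in H^s$ is an \emph{analytic vector} in $H^s$ if the map $\theta\mapsto U_\theta v\in H^s$ is analytic at $0$.
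\end{definition}

\begin{theorem}\label{extension}
Let $v$ be an analytic vector in $H^s$, $s>d/2$. Then, for some $\delta,C>0$, the function $v$ extends holomorphically to the union of the balls
\[
B_x=\{z\in\C^d:\ |z-x|<\delta\px\},\qquad x\in\rd,
\]
and $|v|\leq Ce^{-\delta|x|}$ on $B_x$. In particular, the extension is defined near $\mathcal{C}_{\delta/2}$ and satisfies there an estimate of the form \eqref{decay}.
\end{theorem}

\begin{proof}
Choose $\delta$ so that $\theta\mapsto U_\theta v$ has a bounded holomorphic extension $W$ to the complex ball $|\theta|<2\delta$. By the Sobolev embedding, $W(\theta)(x)$ is holomorphic in $\theta$ and bounded by a constant $C$ independent of $\theta$ and $x$.

Fix $x\in\rd$. For $\zeta,a\in\C^d$ with $|\zeta|<\delta\px$ and $|a|<\delta$, put
\[
A=\frac{\zeta\,x^T}{\px^2},\qquad b=\frac{\zeta}{\px^2},\qquad g_x(\zeta,a)=e^{-ia\cdot x}\,W(A,b,a)(x).
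\]
Then $Ax+b=\zeta$ and $|A|^2+|b|^2=|\zeta|^2/\px^2<\delta^2$. Hence $g_x$ is well defined and holomorphic, and $g_x(\zeta,a)=v(x+\zeta)$ when $\zeta$ and $a$ are real. By the identity principle, $g_x$ does not depend on $a$. It therefore defines a holomorphic extension of $v$ to $B_x$. Taking $a=-i\delta x/\px$, we see that this extension is bounded by
\[
Ce^{-\delta|x|^2/\px}\leq Ce^{\delta}e^{-\delta|x|}.
\]
The intersection of two balls $B_x$ is convex and contains the real part of each of its points. So the extensions agree there, again by the identity principle. Finally, if $x+iy\in\mathcal{C}_{\delta/2}$, then $x+iy\in B_x$.
\end{proof}

The next lemma applies to every $v\in H^s$. For $\omega\in\rd$, consider the continuous functionals
\[
\lambda_\omega(v)=\int v(x)\,e^{-x\cdot x+i\omega\cdot x}\,dx
\]
on $H^s$, $s\geq0$. They separate points, because the Fourier transform is injective.

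\begin{lemma}\label{weak}
Let $v\in H^s$, $s\geq0$. Then $\theta\mapsto U_\theta v\in H^s$ is continuous at $0$, and each function $\theta\mapsto\lambda_\omega(U_\theta v)$ is analytic at $0$.
\end{lemma}

\begin{proof}
The continuity is clear for $v\in\cS(\rd)$. It follows in general from density and the uniform boundedness of $U_\theta$. Next, a change of variables gives
\[
\lambda_\omega(U_\theta v)=\frac1{\det L}\int v(y)\,e^{-x\cdot x+i(\omega+a)\cdot x}\,dy,\qquad\text{where } x=L^{-1}(y-b).
\]
For small complex $\theta$ the exponential is holomorphic in $\theta$ and bounded by $C_\omega e^{-|y|^2/4}$. Since $v\in L^2$, the integral is holomorphic.
\end{proof}

For an operator $Q$ on $\cS'(\rd)$ we write $Q_\theta=U_\theta QU_\theta^{-1}$. The analytic estimates \eqref{an} enter only through the following result.

\begin{proposition}\label{conj}
Let $q$ satisfy the estimates \eqref{an} with some orders $m,n\in\R$, and let $Q=q(x,D)$. For every $\sigma\in\R$, the map $\theta\mapsto Q_\theta$ is analytic at $0$, with values in the space of bounded operators $H^\sigma\to H^{\sigma-m,-n}$.
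\end{proposition}

\begin{proof}
By \eqref{fourier} and the change of variables $\xi\mapsto\xi'$, the operator $Q_\theta$ has symbol
\[
q_\theta(x,\xi)=q(x+y,\xi+\eta)\in G^{m,n},\qquad y=Ax+b,\quad \eta=(L^T)^{-1}(\xi-a)-\xi.
\]
Here $y$ and $\eta$ are affine functions of $x$ and of $\xi$ respectively. Their coefficients are holomorphic in $\theta$ and vanish at $\theta=0$. Consider, for small complex $\theta$, the Taylor series
\begin{equation}\label{taylor}
\sum_{\alpha,\beta}t_{\alpha\beta},\qquad t_{\alpha\beta}=\frac{\partial_\xi^\alpha\partial_x^\beta q(x,\xi)}{\alpha!\,\beta!}\,y^\beta\eta^\alpha.
\end{equation}
Fix $N$ as in (G1), with $t=0$. We have
\[
\|y_j\|_N^{0,1}+\|\eta_j\|_N^{1,0}\leq C|\theta|,\qquad
\|\partial_\xi^\alpha\partial_x^\beta q\|_N^{m-|\alpha|,\,n-|\beta|}\leq C^{|\alpha|+|\beta|+1}\alpha!\,\beta!,
\]
the second bound by \eqref{an} and $(\alpha+\gamma)!\leq2^{|\alpha|+|\gamma|}\alpha!\gamma!$. Hence \eqref{leibniz} gives, with a new constant $C$,
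\[
\|t_{\alpha\beta}\|_N^{m,n}\leq C\,(C|\theta|)^{|\alpha|+|\beta|}.
\]
Each $t_{\alpha\beta}$ is a finite combination of fixed symbols in $G^{m,n}$, with coefficients holomorphic in $\theta$. By (G1), the series $\sum t_{\alpha\beta}(x,D)$ converges in operator norm, uniformly for small complex $\theta$, and its sum is holomorphic.

It remains to identify this sum for small real $\theta$. We have $|y|\leq C|\theta|\px$ and $|\eta|\leq C|\theta|\pxi$, so the weights $\px$ and $\pxi$ change at most by a factor $2$ along the segment from $(x,\xi)$ to $(x+y,\xi+\eta)$. By \eqref{an}, the Taylor remainder of order $j$ is then at most $C(C|\theta|)^j\pxi^m\px^n$. Thus \eqref{taylor} converges to $q_\theta$ pointwise. Being Cauchy for $\|\cdot\|_N^{m,n}$, it also converges to $q_\theta$ in that norm, and the sum of the operators is $Q_\theta$.
\end{proof}

\section{Proof of the main result (Theorem \ref{main})}\label{proof}

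By Theorem \ref{extension}, it suffices to prove that $u$ is an analytic vector in $H^s$. We shall deduce this from Lemma \ref{weak} by means of the following general fact.

\subsection{Analyticity of fixed points}

\begin{lemma}\label{fixed}
Let $\cH$ be a complex Hilbert space, and let $w(\theta)\in\cH$ be defined for $\theta$ near $0\in\R^\nu$ and continuous at $0$. Set $w_0=w(0)$. Suppose that:
\begin{itemize}
\item[(i)] $w(\theta)=T(\theta,w(\theta))$, where $T$ is an $\cH$-valued holomorphic map near $(0,w_0)\in\C^\nu\times\cH$;
\item[(ii)] the partial differential $K=D_wT(0,w_0)$ is compact;
\item[(iii)] the continuous linear functionals $\lambda$ for which $\lambda(w(\theta))$ is analytic at $0$ separate the points of $\cH$.
\end{itemize}
Then $w$ is analytic at $0$.
\end{lemma}

\begin{proof}
The vectors $\phi$ for which $(w(\theta),\phi)_{\cH}$ is analytic at $0$ form a subspace $\mathcal D$, which is dense by (iii). The image of the unit ball under $K^*$ is precompact, so it lies within distance $1/2$ of a finite dimensional subspace of $\mathcal D$. Let $\Pi$ be the orthogonal projection onto that subspace. Then
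\[
\|K(I-\Pi)\|=\|(I-\Pi)K^*\|\leq1/2,
\]
and $\pi(\theta)=\Pi w(\theta)$ is analytic at $0$. The map
\[
\Psi(\theta,v)=T\big(\theta,\pi(\theta)+(I-\Pi)v\big)
\]
is therefore holomorphic near $(0,w_0)$, with $\Psi(0,w_0)=w_0$ and $\|D_v\Psi(0,w_0)\|\leq1/2$. By continuity, there are $r,\delta>0$ such that
\[
\|D_v\Psi(\theta,v)\|\leq3/4,\qquad\|\Psi(\theta,w_0)-w_0\|\leq r/4
\]
for complex $|\theta|<\delta$ and $\|v-w_0\|\leq r$. So $\Psi(\theta,\cdot)$ is a contraction of the ball $\|v-w_0\|\leq r$. Its unique fixed point is the uniform limit of the iterates of $w_0$, and hence is holomorphic in $\theta$. For small real $\theta$, the vector $w(\theta)$ lies in this ball by continuity, and $\Psi(\theta,w(\theta))=w(\theta)$ by (i). Thus $w(\theta)$ is that fixed point.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We first remove the complex conjugates. We have $\overline{Pu}=\overline P\,\overline u$, where $\overline P$ has symbol $\overline{p(x,-\xi)}$, and this symbol again satisfies \eqref{an} and \eqref{ell}. Let us rename the pair $(u,\overline u)$ as $u$, and $\operatorname{diag}(P,\overline P)$ as $P$. Then \eqref{eq} and its conjugate take the form
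\begin{equation}\label{system}
Pu=\sum x^h\,\Phi(\partial^{\rho_1}u,\dots,\partial^{\rho_l}u).
\end{equation}
The sum is finite, and in each term $l\geq2$, $|h|\leq n$, $|\rho_k|\leq M$ and $\Phi:(\C^2)^l\to\C^2$ is a complex multilinear map. From now on the function spaces are $\C^2$-valued, and we put
\[
X=H^s,\qquad Y=H^{s-m,-n}.
\]
Applying (G1) and (G2) to each component, we obtain a bounded operator $E:Y\to X$ such that $R=EP-I$ is compact on $X$.

For $\theta=(A,b,a)$, let $\theta'=(A,b,0)$. We apply Lemma \ref{fixed} to
\[
w(\theta)=(U_\theta u,\,U_{\theta'}u)\in\cH=X\times X.
\]
Lemma \ref{weak}, used for each scalar component, gives the continuity at $0$ and condition (iii).

\smallskip
\noindent\emph{Condition} (i). In a product we let the modulation act on the first factor only:
\[
U_\theta(f_1f_2\cdots f_l)=(U_\theta f_1)(U_{\theta'}f_2)\cdots(U_{\theta'}f_l).
\]
Applying $U_\theta$ to \eqref{system}, we thus get $P_\theta U_\theta u=F_\theta(U_\theta u,U_{\theta'}u)$, where
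\[
F_\theta(w_1,w_2)=\sum(x^h)_\theta\,\Phi\big((\partial^{\rho_1})_\theta w_1,\,(\partial^{\rho_2})_{\theta'}w_2,\dots,(\partial^{\rho_l})_{\theta'}w_2\big).
\]
Define
\begin{equation}\label{defS}
S(\theta,w_1,w_2)=w_1-E\big(P_\theta w_1-F_\theta(w_1,w_2)\big).
\end{equation}
Then $U_\theta u=S(\theta,U_\theta u,U_{\theta'}u)$. Using this identity also with $\theta'$ in place of $\theta$, we find that $w(\theta)=T(\theta,w(\theta))$, where
\[
T(\theta,w_1,w_2)=\big(S(\theta,w_1,w_2),\,S(\theta',w_2,w_2)\big).
\]
The symbols of $P$, $\partial^{\rho_k}$ and $x^h$ satisfy \eqref{an} with orders $(m,n)$, $(M,0)$ and $(0,n)$ respectively. By Proposition \ref{conj}, the operators
\[
P_\theta:X\to Y,\qquad(\partial^{\rho_k})_\theta:X\to H^{s-M},\qquad(x^h)_\theta:H^{s-m}\to Y
\]
extend holomorphically to small complex $\theta$. Moreover, since $s-M>d/2$, each $\Phi$ defines a continuous multilinear map $(H^{s-M})^l\to H^{s-M}\subset H^{s-m}$. Hence $S$ and $T$ are holomorphic.

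\smallskip
\noindent\emph{Condition} (ii). At $\theta=0$ we have
\[
S(0,w_1,w_2)=-Rw_1+EF_0(w_1,w_2).
\]
The operator $R$ is compact. The partial differentials of $EF_0$ at $(u,u)$ are finite sums of compositions
\[
X\xrightarrow{\ \partial^{\rho_k}\ }H^{s-M}\xrightarrow{\ \ \varphi\ \ }H^{s-m}\xrightarrow{\ x^h\ }Y\xrightarrow{\ E\ }X.
\]
Here $\varphi$ denotes multiplication by a matrix whose entries are linear combinations of products of $l-1\geq1$ derivatives, of order at most $M$, of components of $u$. These entries belong to $H^{s-M}$. Since $M<m$, the second arrow is compact by \eqref{compact}. So both partial differentials of $S$ in $w_1,w_2$ at $(0,u,u)$ are compact, and the same is true of $D_wT(0,w(0))$.

\smallskip
By Lemma \ref{fixed}, the map $\theta\mapsto U_\theta u\in H^s$ is analytic at $0$. Theorem \ref{extension}, applied to the first component of $u$, concludes the proof. \qed

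\section{Remarks and applications}\label{remarks}

\subsection{Equations with a source term}
In \cite[Theorem 4.1]{CN1} the result is also stated for non-homogeneous equations, in terms of the space $\mathcal{A}_{sect}(\rd)$ of the smooth functions $f$ such that, for some $C>0$,
\begin{equation}\label{asect}
|x^\beta\partial^\alpha f(x)|\leq C^{|\alpha|+|\beta|+1}\max\{|\alpha|,|\beta|\}!,\qquad\alpha,\beta\in\N^d.
\end{equation}
Our proof gives that version as well.

\begin{proposition}
Let $P$, $F$ and $s$ be as in Theorem \ref{main}, and let $f\in\mathcal{A}_{sect}(\rd)$. Every solution $u\in H^s$ of $Pu=f+F[u]$ satisfies the conclusion of Theorem \ref{main} and belongs to $\mathcal{A}_{sect}(\rd)$.
\end{proposition}

\begin{proof}
We first check that $f$ is an analytic vector in $H^k$, where $k\geq s$ is an integer. By \eqref{asect} with $|\beta|\leq|\alpha|$, we have $|\partial^\alpha f(x)|\leq C^{|\alpha|+1}\alpha!\px^{-|\alpha|}$. As in the proof of Proposition \ref{conj}, Taylor's formula gives, pointwise and for small real $\theta$,
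\[
U_\theta f(x)=\sum_{\alpha,\gamma}\frac{(ia)^\gamma x^\gamma(Ax+b)^\alpha\,\partial^\alpha f(x)}{\gamma!\,\alpha!}.
\]
By \eqref{asect} and Leibniz' formula, $\|x^\beta\partial^\alpha f\|_{H^k}\leq C^{j+1}j!$ whenever $|\alpha|,|\beta|\leq j$. Take $j=|\alpha|+|\gamma|$ and use $j!\leq(2d)^j\alpha!\gamma!$. The general term of the series is then a polynomial in $\theta$ whose $H^k$ norm is at most $C(C|\theta|)^j$, also for complex $\theta$. So $f$ is an analytic vector in $H^k$, and the same holds for $\overline f$.

Since $H^k\subset Y$, we can add the holomorphic term $EU_\theta(f,\overline f)$ to the right-hand side of \eqref{defS}. This does not change the differential in $w$. Hence $u$ is an analytic vector in $H^s$, and Theorem \ref{extension} applies. Cauchy's inequalities in $B_x$ now give
\[
|\partial^\alpha u(x)|\leq C^{|\alpha|+1}\alpha!\,\px^{-|\alpha|}e^{-\delta|x|}.
\]
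For $j=\max\{|\beta|-|\alpha|,0\}$ we have $\px^je^{-\delta|x|}\leq C^{j+1}j!$ and $\alpha!\,j!\leq\max\{|\alpha|,|\beta|\}!$. Thus $u$ satisfies \eqref{asect}.
\end{proof}

\subsection{Eigenfunctions and solitary waves}
The applications in \cite{CN1} follow from Theorem \ref{main} in the same way as there. For instance, if $u\in\cS'(\rd)$ and $Pu=0$, then $u=-Ru\in\cS(\rd)$ by (G2), so the theorem applies. Since $R$ is compact on $L^2(\rd)$, these solutions form a finite dimensional space, and one sector serves for all of them. For the profiles of solitary and standing waves, the only a priori information now required is $u\in H^s(\rd)$ with $s>d/2+M$.

\end{document}
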